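\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

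\begin{document}

\title{On the Approximability of Boolean Max-$k$-CSP\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boolean Max-$k$-CSP admits a $(k/2^k)$-approximation in polynomial time~\cite{Bakshi}. We study how this ratio improves with the running time. For instances with $n\ge 2^k$ variables, and for all $t$ between a large constant and $\Theta(k/\log k)$, we round the sum-of-squares relaxation of degree $n/2^{k/t}$ to obtain a $(k/t)^{\Omega(t)}/2^k$ approximation. Random instances limit the same relaxation to $(k/t)^{O(t)}/2^k$, so they are the hardest instances up to the constant in the exponent. For $k=\log n$ and any constant $a\ge1$, this gives a $k^a/2^k$ approximation in time $\exp(n^{1-\Omega(1/a)})$. For $k\gg\log n$ we improve on $k/2^k$ by a factor $2^{\Omega(k/\log n)}$ in time $\poly(n,m,2^k)$, where $m$ is the number of constraints. The main ingredient is a pinning lemma for higher-order correlations: after conditioning, the cumulants of a typical constraint decay exponentially in a metric whose balls are small.
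\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP), one looks for an assignment that satisfies the largest possible weight of a given list of local constraints. For constraints of fixed arity, the limits of polynomial time are now well understood. Raghavendra~\cite{Raghavendra} showed that a single semidefinite program is optimal for every CSP under Khot's Unique Games Conjecture~\cite{Khot}, a proof of which has recently been announced~\cite{OpenAI}. Much less is known about what more time can buy. The sum-of-squares hierarchy gives this question a precise form, since it interpolates between that semidefinite program and exhaustive search.

For random instances there is an essentially complete answer. If a predicate supports a $t$-wise uniform distribution, then refuting a random instance with $\Delta n$ constraints requires degree about $n/\Delta^{2/(t-1)}$~\cite{Grigoriev,Schoenebeck,KMOW}. For fixed arity, this tradeoff is tight up to logarithmic factors~\cite{AOW,RRS}. The matching algorithms rely on the randomness of the instance, and they do not show whether worst-case instances are harder.

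We consider Boolean Max-$k$-CSP, where the constraints are arbitrary predicates on $k$ bits. A uniform assignment is a $2^{-k}$ approximation. Charikar, Makarychev, and Makarychev obtained the ratio $\Omega(k/2^k)$~\cite{CMM}, and Makarychev and Makarychev improved the constant~\cite{MM}. Using an inequality of Mulgund~\cite{Mulgund}, Bakshi recently achieved $k/2^k$~\cite{Bakshi}, and Makarychev independently achieved $(1-o(1))k/2^k$~\cite{Makarychev}. For fixed $k$, these bounds asymptotically match the hardness results of~\cite{AM,DM,Chan}, which come from pairwise independence: a pairwise uniform distribution on $k$ bits can be supported on about $k$ points.

A $t$-wise uniform distribution needs $(k/t)^{\Theta(t)}$ points. Random instances therefore suggest that $k/2^k$ is the first of a sequence of thresholds $(k/t)^{\Theta(t)}/2^k$, with the $t$-th one reached at degree $n/2^{\Theta(k/t)}$. Known worst-case methods are far from this. One can guess a string that agrees with an optimal assignment on a $(1+\gamma)/2$ fraction of the variables, in time $2^{O(\gamma^2n)}$; see~\cite{GMM} for algorithms that use such advice. This gains a factor of about $(1+\gamma)^k$, which is negligible until the time reaches $2^{n/k^2}$. Other exponential-time algorithms address the near-exact regime~\cite{Hirsch,BGLLST}, dense instances~\cite{FLP}, or independent sets~\cite{BCLNN}. We show that the prediction from random instances is correct in the worst case.

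\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2^k$ and $C\le t\le k/(C\log k)$. Given any Boolean Max-$k$-CSP instance with $n$ variables and $m$ constraints, a randomized algorithm outputs an assignment $x$ with
\[
    \E[\val(x)]\ge\frac{(k/t)^{ct}}{2^k}\,\OPT
\]
in time $2^{n/2^{k/t}}\poly(n,m)$. Moreover, the sum-of-squares relaxation of degree $n/2^{k/t}$ has integrality ratio at least $(k/t)^{ct}/2^k$.
\end{theorem}

For $k=\log n$, the running time is $\exp(O(n^{1-1/t}))\poly(m)$. Thus, $k/2^k$ can be beaten by any power of $k$ in subexponential time. Combining Theorem~\ref{thm:main} with the standard lower bound for random instances (Theorem~\ref{thm:lower}) determines the power of the hierarchy.

\begin{corollary}[Tight tradeoff]\label{cor:tight}
Let $n\ge2^k$ and $C\log k\le\ell\le k/C$. The worst-case integrality ratio of the degree-$(n/2^\ell)$ sum-of-squares relaxation of Boolean Max-$k$-CSP is
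\[
    \ell^{\,\Theta(k/\ell)}\big/2^k .
\]
\end{corollary}

A simpler algorithm covers the remaining parameters (Theorem~\ref{thm:warmup}). For all $k\le n$, it achieves the ratio $\Omega(k\,2^{k/(10\log 8n)}/2^k)$ in time $\poly(n,m,2^k)$. So, once $k\gg\log n$, the ratio $k/2^k$ is not optimal even in time polynomial in the size of the truth tables.

We note three limitations. First, the matching lower bound concerns the hierarchy and is not a hardness result. Second, for $\ell\ll\log k$, or for $k\gg\log n$, our bounds differ in the exponent by a factor of $\log\ell$ or $\log\log n$, respectively. Third, recent work reports Max-SAT algorithms that are subexponential in the number of clauses~\cite{KPSXZ}. For fixed $k$, subsampling the constraints and applying such an algorithm takes time $2^{o(n)}$, so in that regime Theorem~\ref{thm:main} should be read as a statement about the hierarchy. The subsample has about $2^kn$ constraints, so this route does not apply when $k$ is logarithmic in $n$.

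Our rounding begins by conditioning on about $\delta n$ random variables. The pinning lemma~\cite{Montanari,BRS,RT} says that each variable is then correlated with only about $1/\delta$ others. We extend it to all orders. From the solution of the relaxation we build a metric on the variables in which a ball of radius $r$ has $\delta^{-O(r)}$ elements. After conditioning, two variables at distance more than $r$ are nearly independent, even given any $r$ further variables of a typical constraint.

Now fix a conjunction. If a few balls cover a constant fraction of its variables, we guess these balls and sample them from the relaxation. Otherwise, its variables are spread out, and we imitate the polynomial proof that a $t$-wise uniform distribution has no heavy atom. Short-range correlations obstruct that proof. We handle them by Gaussian rounding with the \emph{cubes} of the covariances: either this rounding succeeds, or its dual certificate supplies the local linear forms that the polynomial needs. The conclusion is that every conjunction with fractional value at least $(k/t)^{-ct}$ is satisfied $2^{\Omega(k)}$ times more often than by a uniform assignment. The uniform assignment takes care of all other conjunctions.

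\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$, $[n]$ for $\{1,\ldots,n\}$, and $\one$ for the all-ones vector.

\paragraph{Constraint satisfaction problems.}
An instance has variables $x_1,\ldots,x_n\in\{\pm1\}$ and $m$ nonnegatively weighted predicates of arity at most $k$, where $2\le k\le n$. The satisfied weight is $\val(x)$, and its maximum is $\OPT$. We pad each predicate to arity exactly $k$ and, following Trevisan~\cite{Trevisan}, replace it by one conjunction for each accepting assignment. This does not change $\val$. We call these conjunctions \emph{clauses}, and scale their weights $\omega_C$ to sum to $1$, so that $\OPT\ge2^{-k}$. All of our procedures are invariant under negating variables. When analyzing one clause, we therefore assume that it requires $x_K=\one$ for a set $K$ of $k$ variables.

\paragraph{Pseudo-distributions.}
Let $\calM_D$ consist of the sets $A\subseteq[n]$ that have at most $D$ elements outside the variables of some clause. A \emph{level-$D$ pseudo-distribution} $\mu$ is a linear functional $\pE$, defined on products of two polynomials spanned by the monomials $\prod_{u\in A}x_u$ with $A\in\calM_D$. It satisfies $\pE1=1$ and $\pE p^2\ge0$ for each such polynomial $p$. The \emph{degree-$d$ sum-of-squares relaxation} is defined in the same way, using all sets of size at most $d/2$. A solution of degree $2(D+k)$ restricts to one of level $D$. The integrality ratio is the infimum, over instances, of $\OPT$ divided by the value of the relaxation. We use the following standard facts, for $D\ge1$.
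\begin{itemize}
    \item The functional induces consistent probability distributions on $x_A$ for $A\in\calM_D$. We write $\mu(C)$ for the probability of the clause $C$.
    \item Its second-moment matrix and its covariance matrix are positive semidefinite.
    \item If $|U|<D$, then conditioning on an outcome of $x_U$ gives a pseudo-distribution of level $D-|U|$. To \emph{reveal} $U$ is to sample $x_U$ and condition on the result.
    \item A level-$D$ pseudo-distribution with $\sum_C\omega_C\mu(C)\ge\OPT/2$ can be found in time polynomial in $n$, $m$, $2^k$, and $\binom n{\le D}$. Indeed, the feasible region is bounded and has the uniform distribution in its interior, and additive error $2^{-k-1}$ suffices.
\end{itemize}
We describe sampling in exact arithmetic. An implementation with total variation error $2^{-3k}$ affects only the constants.

\paragraph{Cumulants.}
The joint cumulant $\kappa(X_1,\ldots,X_b)$ is the derivative $\partial_{\alpha_1}\cdots\partial_{\alpha_b}\ln\E e^{\sum_i\alpha_iX_i}$ at $\alpha=0$. It is symmetric and multilinear, and for $b\ge2$ it is unchanged by adding constants to the $X_i$. The moment--cumulant formula states that $\E[X_1\cdots X_b]=\sum_\pi\prod_{B\in\pi}\kappa(X_i:i\in B)$, where $\pi$ ranges over the partitions of $[b]$.

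\section{Background and Warm Up}\label{sec:warmup}

We start with a short argument that already beats $k/2^k$. It combines Gaussian rounding with a halving argument of the kind familiar from online learning~\cite{Littlestone}.

\begin{theorem}[Warm up]\label{thm:warmup}
Let $1/n\le\delta\le1$ and $T=\lfloor k/(10\log(8/\delta))\rfloor$. Rounding a pseudo-distribution of level $T\lceil\delta n/k\rceil+1\le\delta n+T+1$ gives an $\Omega(k\,2^T/2^k)$ approximation. For $\delta=1/n$, the running time is $\poly(n,m,2^k)$.
\end{theorem}

\paragraph{Two basic roundings.}
\emph{Bias rounding} independently gives each $x_u$ the sign of $\pE x_u$ with probability $3/4$, and the opposite sign otherwise. If at least $3k/4$ variables of a clause have $\pE x_u>0$, then the clause is satisfied with probability at least
\begin{equation}\label{eq:bias}
    (3/4)^{3k/4}(1/4)^{k/4}\ge2^{-k}\,2^{k/6}.
\end{equation}

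\emph{Hyperplane rounding} outputs the signs of a centered Gaussian vector with covariance $\pE[xx^\top]$. Bakshi's orthant amplification inequality~\cite[Section~4]{Bakshi} states that if a $k\times k$ correlation matrix dominates $\beta\one\one^\top$, where $0<\beta\le1$, then the corresponding Gaussian vector is nonnegative with probability at least $2^{-k}\exp((k-\beta^{-1})/\pi)$. On a clause $C$, the matrix $\pE[xx^\top]$ dominates $\mu(C)\one\one^\top$. So, if $\mu(C)\ge2/k$, then $C$ is satisfied with probability at least $2^{-k}e^{k/2\pi}\ge2^{-k}2^{k/6}$.

Call $\mu$ \emph{good} for $C$ if one of these two conditions holds.

\paragraph{Reaching a good pseudo-distribution.}
In one round, we draw $\lceil\delta n/k\rceil$ independent uniform variables and reveal them. Let $p=\delta/8$ and $q=\mu(C)$. We claim that, with probability at least
\begin{equation}\label{eq:halving}
    p^j\,(q-2^{1-j}/k),
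\end{equation}
a good pseudo-distribution occurs at the start or after one of the first $j$ rounds.

We use induction on $j$. The claim is trivial if $\mu$ is good or if \eqref{eq:halving} is negative, and this covers $j=0$. Otherwise, more than $k/4$ variables of the clause have $\Pr[x_u=1]\le1/2$. The first round draws one of them, say $u$, with probability at least $1-e^{-\delta/4}\ge p$. Fix such a draw, and let $q'$ be the probability of $C$ after the round. Since $q'=0$ when $x_u=-1$, the induction hypothesis bounds the conditional probability of success from below by
\[
    p^{j-1}\,\E\big[\one_{\{x_u=1\}}(q'-2^{2-j}/k)\big]\ge p^{j-1}(q-2^{1-j}/k).
\]
This proves the claim.

\paragraph{Combining the roundings.}
The algorithm runs a uniformly random number of rounds in $\{0,\ldots,T\}$. It then uses bias rounding, hyperplane rounding, or a uniform assignment, each with probability $1/3$. We have $p^T\ge2^{-k/10}$ and $T\le k/30$. Hence, a clause with $q\ge2^{2-T}/k$ is satisfied with probability at least
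\[
    \frac{1}{3(T+1)}\cdot2^{-k/10}\cdot\frac q2\cdot2^{-k}2^{k/6}=\Omega(k\,2^T)\,q\,2^{-k}.
\]
For smaller $q$, the uniform assignment gives $2^{-k}/3\ge(k\,2^T/12)\,q\,2^{-k}$. Summing over the clauses gives the ratio in Theorem~\ref{thm:warmup}. When $\delta=1/n$, the level is $T+1$ and $n^T\le2^k$, which gives the running time.

Each successful round costs a factor of about $\delta$ and gains a factor of $2$. To match random instances, the gain must instead be a power of $\log(1/\delta)$. For this we use the structure of the whole local distribution.

\section{Heavy Atoms of Decoupled Distributions}\label{sec:atoms}

In this section and the next, $t\ge35$ is an integer, $L_0$ is a sufficiently large absolute constant, and
\begin{equation}\label{eq:parameters}
    L=k/t\ge L_0,\qquad\delta=2^{-L/10^5}\le k^{-4},\qquad\varepsilon=10^{-3},\qquad\lambda=L^{t/49}.
\end{equation}
Let $K$ be a set of $k$ variables, and let $d$ be a metric on $K$ with values in $\{0,1,2,\ldots\}\cup\{\infty\}$. We write $B(u,r)$ for its closed balls.

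\begin{definition}[Decoupling]\label{def:decoupled}
A distribution $\nu$ on $\{\pm1\}^K$ is \emph{decoupled} by $d$ if
\[
    \E_{x_S}\big[\Cov(x_u,x_v\mid x_S)^2\big]\le\delta^{6r}
\]
for all $r\in[k]$, all $u,v\in K$ with $d(u,v)>r$, and all $S\subseteq K$ with $|S|\le r$.
\end{definition}

\begin{definition}[Cubic rounding]\label{def:cubic}
Let $\Gamma$ be a positive semidefinite matrix with diagonal entries at most $1$, and write $\Gamma_{uv}=\langle h_u,h_v\rangle$. Form the unit vectors $\varphi_u=h_u^{\otimes3}\oplus(1-\norm{h_u}^6)^{1/2}e_u$, where the $e_u$ are orthonormal. Draw a standard Gaussian vector $g$. Then, independently for each $u$, set $x_u=1$ with probability $(1+\theta\sign\langle g,\varphi_u\rangle)/2$, where $\theta=1/250$.
\end{definition}

The law of the output on a set of variables depends only on the corresponding principal submatrix of $\Gamma$. We show that a decoupled distribution can have a heavy atom only for one of three reasons, each of which a rounding can exploit.

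\begin{theorem}[Heavy atoms]\label{thm:atoms}
Let $\nu$ be decoupled by $d$, and let $\Gamma$ be its covariance matrix. If $\nu(\one)>1/\lambda$, then at least one of the following holds.
\begin{enumerate}
    \item[(a)] At least $3k/4$ variables have $\E x_u>0$.
    \item[(b)] There are distinct pairs $(u_i,r_i)\in K\times[t]$ with $\sum_ir_i\le2t$ and $|\bigcup_iB(u_i,r_i)|\ge\varepsilon k$.
    \item[(c)] Cubic rounding of $\Gamma$ outputs $\one$ with probability at least $2^{-k}e^{k/10^5}$.
\end{enumerate}
\end{theorem}

If $P(\one)=1$, then $\nu(\one)\le\E P^2$. For a $t$-wise uniform distribution, the classical choice of $P$ is the average of all monomials of degree $t/2$; see, for example,~\cite{ABI}. We will instead average products of local linear forms whose centers are far apart. The first lemma controls the cross terms in $\E P^2$. It shows that one distant pair is enough to make a cumulant small.

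\begin{lemma}[Cumulant decay]\label{lem:cumulant}
Let $\nu$ be decoupled by $d$, and let $2\le b\le k$. If two of the variables $u_1,\ldots,u_b\in K$, which need not be distinct, are at distance more than $b$, then $|\kappa(x_{u_1},\ldots,x_{u_b})|\le(32b\,\delta^3)^b$.
\end{lemma}

\begin{proof}
Call the distant pair $x_u,x_v$ and the other entries $z_1,\ldots,z_j$, where $j=b-2$. The case $j=0$ is immediate, so assume $j\ge1$. For $\zeta\in\mathbb C^j$, let $W=\prod_i(1+\zeta_iz_i)$ and
\[
    Z(\zeta)=\E W,\qquad N(\zeta)=\E[W]\,\E[Wx_ux_v]-\E[Wx_u]\,\E[Wx_v].
\]
We have $e^{\alpha z}=\cosh\alpha\,(1+z\tanh\alpha)$ for $z=\pm1$. Thus, for $\zeta_i=\tanh\alpha_i$, the ratio $N/Z^2$ is the covariance of $x_u$ and $x_v$ under the tilt $e^{\sum_i\alpha_iz_i}$. Since $\tanh'(0)=1$, the cumulant equals $\partial_{\zeta_1}\cdots\partial_{\zeta_j}(N/Z^2)$ at $\zeta=0$.

Suppose first that $\zeta\in\{-1,0,1\}^j$ has $i$ nonzero entries. Then $W=2^i\one_E$, where the event $E$ is either empty or prescribes the values of a set $S$ of at most $j$ variables. In the first case $N(\zeta)=0$. In the second,
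\[
    |N(\zeta)|=4^i\Pr[E]^2\,|\Cov(x_u,x_v\mid E)|\le4^j\,\E_{x_S}|\Cov(x_u,x_v\mid x_S)|\le4^j\delta^{3b}.
\]
The polynomial $N$ has degree at most $2$ in each variable, so these values determine it. The Lagrange basis for $\{-1,0,1\}$ consists of $1-w^2$ and $w(w\pm1)/2$. For $|w|\le1/2$, their absolute values sum to at most $2$. Therefore, $|N|\le8^j\delta^{3b}$ on the polydisc of radius $1/(4j)$. On the same polydisc, $|Z-1|\le e^{1/4}-1$, and hence $|Z|^2\ge1/2$. Cauchy's estimate bounds the derivative by $(4j)^j\cdot2\cdot8^j\delta^{3b}\le(32b\,\delta^3)^b$.
\end{proof}

Next, we extract a certificate from the failure of cubic rounding.

\begin{lemma}[Dual certificate]\label{lem:dual}
Suppose that (c) fails, and let $A\subseteq K$ satisfy $|K\setminus A|\le\varepsilon k$. Then there is $a\in[0,1]^A$ with
\[
    \sum_{u\in A}(1-a_u)\le\frac k{16}
    \qquad\text{and}\qquad
    \Big\|\sum_{u\in A}a_uh_u^{\otimes3}\Big\|^2\le13k.
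\]
\end{lemma}

\begin{proof}
Let $\varrho^2=k/50000$. By the minimax theorem,
\[
    \Theta:=\max_{\norm f\le\varrho}\sum_{u\in A}\min\{\langle f,\varphi_u\rangle,\tfrac14\}
    =\min_{a\in[0,1]^A}\Big(\frac14\sum_{u\in A}(1-a_u)+\varrho\,\Big\|\sum_{u\in A}a_u\varphi_u\Big\|\Big).
\]
If $\Theta\le k/64$, then a minimizer $a$ has both properties, since $50000/64^2<13$.

Suppose instead that $\Theta>k/64$, and let $f$ be a maximizer. For a standard Gaussian $G$, let $\psi(z)=\E\sign(G+z)=\sqrt{2/\pi}\int_0^ze^{-y^2/2}\,dy$. Considering $z\le0$, $0\le z\le1/4$, and $z\ge1/4$ separately gives $\psi(z)\ge\sqrt{2/\pi}\,(\min\{z,1/4\}-1/384)$. Using $\psi\ge-1$ outside $A$, we obtain
\[
    \sum_{u\in K}\psi(\langle f,\varphi_u\rangle)\ge\sqrt{2/\pi}\Big(\frac1{64}-\frac1{384}\Big)k-\varepsilon k\ge0.009\,k.
\]
Cubic rounding outputs $\one$ with probability $2^{-k}\,\E H(g)$, where $H(g)=\prod_u(1+\theta\sign\langle g,\varphi_u\rangle)$. Shifting the Gaussian gives $\E H(g)=\E[H(g+f)e^{-\langle g,f\rangle-\norm f^2/2}]$. By Jensen's inequality and $\ln(1\pm\theta)\ge\pm\theta-\theta^2$,
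\[
    \ln\E H(g)\ge\theta\sum_{u\in K}\psi(\langle f,\varphi_u\rangle)-\theta^2k-\frac{\varrho^2}2\ge(3.6-1.6-1)\frac k{10^5}.
\]
This is (c), a contradiction.
\end{proof}

The certificate is a global object, but we can localize it by contracting two of its three tensor factors with the vector of one variable. This is the reason for using cubes. Write $\bar x_u=x_u-\E x_u$.

\begin{lemma}[Local linear forms]\label{lem:forms}
Let $\nu$ be decoupled by $d$, and suppose that (a) and (c) fail. Let $A\subseteq K$ satisfy $|K\setminus A|\le\varepsilon k$ and
\begin{equation}\label{eq:sparse}
    |B(u,r)\cap A|\le\varepsilon Lr\qquad\text{for all }u\in K\text{ and }r\in[t].
\end{equation}
Then there are a set $Y\subseteq A$ with $|Y|\ge k/40$ and, for each $y\in Y$, a linear combination $F_y$ of the variables $\bar x_u$ with $u\in B(y,1)$, such that the coefficients of $F_y$ have $\ell_1$-norm at most $k$,
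\[
    F_y(\one)=1,\qquad\text{and}\qquad\sum_{y'\in Y}\big|\E F_yF_{y'}\big|\le2L^{5/6}.
\]
\end{lemma}

\begin{proof}
Take $a$ from Lemma~\ref{lem:dual}, and let $A'=\{u\in A:a_u\ge1/2,\ \E x_u\le0\}$. Since (a) fails, $|A'|\ge k/4-k/8-\varepsilon k\ge k/10$. For $y\in A$, let $N(y)=B(y,1)\cap A$, which has at most $L$ elements, and let
\[
    b(y)=\sum_{u\in N(y)\cap A'}\Gamma_{yu}^2.
\]
Decoupling gives $|\Gamma_{uv}|\le\delta^3$ whenever $d(u,v)>1$.

Suppose first that at least $k/20$ elements $y\in A'$ have $b(y)\le L^{2/3}$. Let $Y$ be the set of these elements, and let $F_y=\bar x_y/(1-\E x_y)$. The denominators are at least $1$. By Cauchy--Schwarz,
\[
    \sum_{y'\in Y}|\E F_yF_{y'}|\le\sqrt{L\,b(y)}+k\delta^3\le2L^{5/6}.
\]

Otherwise, at least $k/20$ elements $y\in A'$ have $b(y)>L^{2/3}$. For $y\in A$, define
\[
    G_y=\sum_{u\in N(y)}a_u\Gamma_{yu}^2\,\bar x_u
    \qquad\text{and}\qquad
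    z_y=\sum_{u\in A}a_u\Gamma_{yu}^2\,h_u.
\]
Every term of $G_y(\one)$ is nonnegative, so $G_y(\one)\ge b(y)/2$. Also, $(\E G_y^2)^{1/2}\le\norm{z_y}+k\delta^6$.

The vector $z_y$ is the image of $h_y^{\otimes2}$ under the matrix $\sum_{u\in A}a_uh_u(h_u^{\otimes2})^\top$, whose squared Frobenius norm is at most $13k$. The Gram matrix of the vectors $h_y^{\otimes2}$, $y\in A$, has entries $\Gamma_{yy'}^2$. Its row sums, and hence its operator norm, are at most $L+k\delta^6\le2L$. Therefore,
\[
    \sum_{y\in A}\norm{z_y}^2\le26kL,
\]
and at most $k/40$ elements have $\norm{z_y}^2>1040L$. Let $Y$ consist of the remaining $y\in A'$ with $b(y)>L^{2/3}$, and let $F_y=G_y/G_y(\one)$. Then $|Y|\ge k/40$. The coefficients of $F_y$ sum to at most $2L^{1/3}\le k$, and
\[
    \E F_y^2\le\big(34\sqrt L\big)^2\cdot4L^{-4/3}=4624\,L^{-1/3}.
\]
At most $3\varepsilon L$ elements $y'\in Y$ have $d(y,y')\le3$. For every other $y'$, the supports of the two forms are at distance more than $1$, so $|\E F_yF_{y'}|\le k^2\delta^3$. Altogether,
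\[
    \sum_{y'\in Y}|\E F_yF_{y'}|\le3\varepsilon L\cdot4624\,L^{-1/3}+k^3\delta^3\le15L^{2/3}\le2L^{5/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
We assume that (a), (b), and (c) all fail, and show that $\nu(\one)\le1/\lambda$.

Start with $A=K$. As long as $|K\setminus A|<\varepsilon k$ and some ball violates \eqref{eq:sparse}, delete that ball from $A$. A deletion of radius $r$ removes more than $\varepsilon Lr$ elements, and $\varepsilon k=\varepsilon Lt$. So the radii of all deleted balls other than the last sum to less than $t$, and all the radii sum to at most $2t$. Since (b) fails, the process ends with $|K\setminus A|<\varepsilon k$, and \eqref{eq:sparse} then holds. Let $Y$ and $F_y$ be given by Lemma~\ref{lem:forms}.

Let $s=\lfloor t/6\rfloor\ge t/7$. Call a tuple of elements of $Y$ \emph{scattered} if, for every $j\ge2$, any $j$ of its entries include two at distance more than $3j$. We claim that at least a $2^{-s}$ fraction of the tuples in $Y^s$ are scattered.

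To see this, fix a scattered tuple of length less than $s$. Call $y\in Y$ \emph{blocked} if, for some $j_y\ge2$, the ball $B(y,3j_y)$ contains at least $j_y-1$ entries of the tuple. Note that $j_y\le s$. Appending an element that is not blocked keeps the tuple scattered. We count blocked elements by the Vitali covering argument. Go through the balls $B(y,3j_y)$ in order of decreasing radius, and keep each one that is disjoint from those already kept. Every blocked element lies in $B(y,6j_y)$ for some kept $y$. By disjointness, the kept balls satisfy $\sum_yj_y\le2\sum_y(j_y-1)\le2s$. Since $6j_y\le t$, the bound \eqref{eq:sparse} shows that at most $12\varepsilon Ls\le2\varepsilon k\le|Y|/2$ elements are blocked. The claim follows.

Let $P$ be the average of $F_{y_1}\cdots F_{y_s}$ over all scattered $s$-tuples. Then $P(\one)=1$, so $\nu(\one)\le\E P^2$. Fix two scattered tuples $y$ and $y'$, and expand $\E[\prod_iF_{y_i}\prod_iF_{y_i'}]$ by the moment--cumulant formula. A partition with a singleton contributes zero, because the forms are centered. Call a block a \emph{cross pair} if it consists of one index from each tuple.

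Any other block, of size $b\ge2$, contains $j\ge\max\{2,b/2\}$ indices from the same tuple. Two of the corresponding centers are at distance more than $3j\ge b+2$. The supports of their forms are therefore at distance more than $b$. By multilinearity and Lemma~\ref{lem:cumulant}, the cumulant of this block has absolute value at most
\[
    k^b(32b\,\delta^3)^b\le(32k^2\delta^3)^b\le\delta^{2b}.
\]
Thus, a partition with exactly $i$ cross pairs contributes at most $\delta^{4(s-i)}$ times the product of $|\E F_{y_p}F_{y'_q}|$ over its cross pairs $(p,q)$.

This bound is nonnegative. We may therefore replace its average over scattered tuples by $4^s$ times its average over all of $Y^s\times Y^s$. In the latter average the cross pairs are independent, and each contributes at most $\beta=2L^{5/6}/|Y|\le80L^{5/6}/k$. There are at most $\binom si s^i(2s)^{2(s-i)}$ partitions with $i$ cross pairs. Hence,
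\[
    \E P^2\le4^s\sum_{i=0}^s\binom si(s\beta)^i(4s^2\delta^4)^{s-i}
    =(4s\beta+16s^2\delta^4)^s\le(55L^{-1/6})^s.
\]
For $L\ge L_0$, this is at most $L^{-s/7}\le L^{-t/49}=1/\lambda$.
\end{proof}

\section{Algorithm and Analysis}\label{sec:algorithm}

We keep the parameters \eqref{eq:parameters}, assume that $n\ge2^k$, and set
\[
    M=\lceil\delta n\rceil,\qquad\eta=\delta^8,\qquad D=8kM.
\]
Since $\delta\ge2^{-k/10^5}$, we have $k\le\sqrt n\le\delta n\le M\le n/3$. Theorem~\ref{thm:main} will follow from a guarantee for each clause.

\begin{theorem}[Boolean Max-$k$-CSP]\label{thm:rounding}
Given any level-$D$ pseudo-distribution $\mu_0$, Algorithm~\ref{alg:main} satisfies every clause $C$ with probability at least $(\lambda/16)\,2^{-k}\mu_0(C)$.
\end{theorem}

We first define the metric. For a pseudo-distribution $\mu$ of level at least $3M+2$, let
\[
    \rho(u,v)=\frac1M\sum_{j=0}^{3M-1}\ \E_{|U|=j}\,\E_{x_U}\big[\Cov(x_u,x_v\mid x_U)^2\big],
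\]
where $U$ is a uniform $j$-subset of $[n]$. For $u\ne v$, let $\len(u,v)$ be the least positive integer $r$ with $\rho(u,v)\ge\eta^r$, or $\infty$ if there is none. The \emph{correlation metric} of $\mu$ is the shortest-path metric on $[n]$ with these edge lengths. A \emph{pinning step} chooses $j\in\{M,\ldots,2M-1\}$ uniformly and reveals a uniform $j$-subset $R$ of $[n]$.

\begin{mdframed}
\begin{algorithm}[Rounding with the correlation metric]\label{alg:main}\mbox{}
\begin{description}
\item[Input:] A level-$D$ pseudo-distribution $\mu_0$.
\item[Operations:]\mbox{}
\begin{enumerate}
    \item Choose $I\in[2k]$ uniformly. For $i=1,\ldots,I$, compute the correlation metric $d_i$ of $\mu_{i-1}$, and obtain $\mu_i$ from $\mu_{i-1}$ by a pinning step.
    \item Run one of the following, each with probability $1/4$.
    \begin{itemize}
        \item \emph{Uniform:} choose $x$ uniformly.
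        \item \emph{Bias:} apply bias rounding to $\mu_I$.
        \item \emph{Cubic:} apply cubic rounding to the covariance matrix of $\mu_I$.
        \item \emph{Cluster:} select each pair $(u,r)\in[n]\times[t]$ independently with probability $\eta^{3r}$. Let $W$ be the union of the selected balls $B(u,r)$ of $d_I$. If $|W|\le M$, sample $x_W$ from $\mu_I$. Choose all remaining variables uniformly.
    \end{itemize}
\end{enumerate}
\item[Output:] The assignment $x\in\{\pm1\}^n$.
\end{description}
\end{algorithm}
\end{mdframed}

The pinning steps reveal fewer than $4kM$ variables in total, so every $\mu_i$ has level at least $3M+2$. The next lemma rests on a simple observation. A random set contains any given small set $S$ with probability $\delta^{O(|S|)}$, so the single quantity $\rho(u,v)$ controls the covariance of $x_u$ and $x_v$ given every such $S$.

\begin{lemma}[Higher-order pinning]\label{lem:pinning}
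Let $\mu$ have level at least $3M+2$, let $d$ be its correlation metric, and let $\mu'$ be obtained from $\mu$ by a pinning step.
\begin{enumerate}
    \item[(i)] Every ball of radius $r$ has at most $2\eta^{-2r}$ elements.
    \item[(ii)] For every set $K$ of $k$ variables, with probability at least $1/2$, the distribution of $x_K$ under $\mu'$ is decoupled by the restriction of $d$ to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u$, and let $V_j=\E_{|U|=j}\E_{x_U}\Var(x_u\mid x_U)$. Given $x_U$, revealing a further variable $v$ decreases the expected variance of $x_u$ by $\Cov(x_u,x_v\mid x_U)^2/\Var(x_v\mid x_U)$. This is at least $\Cov(x_u,x_v\mid x_U)^2$. If $x_v$ is already determined, both the decrease and the covariance are zero. Summing over $v$ and telescoping, we obtain
\[
    \sum_v\rho(u,v)\le\frac nM\sum_{j=0}^{3M-1}(V_j-V_{j+1})\le\frac1\delta.
\]
Since $\eta^{2\len(u,v)}\le\eta\,\rho(u,v)$, it follows that $\sum_{v\ne u}\eta^{2\len(u,v)}\le\eta/\delta\le1/2$. Summing over all walks from $u$ gives $\sum_v\eta^{2d(u,v)}\le2$, which proves (i).

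For (ii), fix $S\subseteq K$. The set $R\cup S$ has fewer than $3M$ elements. It equals a given set $U$ of size $j$ only if $R=U\setminus S'$ for some $S'\subseteq S$. If $|S'|=i$ and $j-i\ge M$, then $\binom nj/\binom n{j-i}\le(n/M)^i\le\delta^{-i}$. Therefore,
\[
    \Pr[R\cup S=U]\le\frac{(1+1/\delta)^{|S|}}{M\binom nj},
\]
and comparing with the definition of $\rho$ gives
\[
    \E_R\,\E_{x_{R\cup S}}\big[\Cov(x_u,x_v\mid x_{R\cup S})^2\big]\le(2/\delta)^{|S|}\rho(u,v).
\]
If $d(u,v)>r\ge1$, then $\rho(u,v)<\eta^r$. So, for $|S|\le r$, Markov's inequality shows that the condition in Definition~\ref{def:decoupled} fails for $(r,u,v,S)$ with probability at most $(2\eta/\delta^7)^r=(2\delta)^r$. The total probability of failure is at most
\[
    k^2\sum_{r\ge1}(k+1)^r(2\delta)^r\le8k^3\delta\le\frac12.\qedhere
\]
\end{proof}

A clause may have probability far below $1/2$, and all of this probability could lie in the event that a pinning step fails. This is why the algorithm takes many steps.

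\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Let $C$ be the clause $x_K=\one$, and let $q=\mu_0(C)$. If $q\le4/\lambda$, the uniform branch satisfies $C$ with probability $2^{-k}/4\ge(\lambda/16)2^{-k}q$. Assume from now on that $q>4/\lambda$. Since $\lambda\le2^k$, we have $q\ge4\cdot2^{-k}$.

For the analysis, run all $2k$ pinning steps, independently of $I$. Let $\sigma$ be the first $i$ for which the distribution of $x_K$ under $\mu_i$ is decoupled by $d_i$, with $\sigma=\infty$ if there is none. Lemma~\ref{lem:pinning} gives $\Pr[\sigma=\infty]\le2^{-2k}\le q/4$. The sequence $\mu_i(C)$ is a martingale with values in $[0,1]$. By optional stopping, $\E[\mu_\sigma(C)\one_{\{\sigma<\infty\}}]\ge3q/4$, and hence
\[
    \Pr\big[\sigma<\infty\text{ and }\mu_\sigma(C)\ge q/4\big]\ge q/2.
\]
Thus, with probability at least $q/(4k)$, the distribution $\nu$ of $x_K$ under $\mu_I$ is decoupled by $d_I$ and has $\nu(\one)>1/\lambda$. We claim that in this event one of the branches satisfies $C$ with probability at least $2^{-k}2^{k/10^5}/(2\lambda)$.

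We apply Theorem~\ref{thm:atoms}. In case (a), the claim follows from \eqref{eq:bias}, and in case (c) it holds for the cubic branch. In case (b), the cluster branch selects all the pairs $(u_i,r_i)$ with probability at least $\eta^{6t}=2^{-48k/10^5}$. Condition on this event. By Lemma~\ref{lem:pinning}(i), these balls have total size at most
\[
    2t\cdot2\eta^{-2t}\le4k\,2^{16k/10^5}\le\sqrt n/2\le M/2.
\]
The other selected balls have expected total size at most $n\sum_{r\ge1}2\eta^r\le4\eta n\le M/4$. So $|W|\le M$ with probability at least $1/2$. In that case, since $|W\cap K|\ge\varepsilon k$, the clause is satisfied with probability at least $\nu(\one)\,2^{-k+\varepsilon k}$. As $\varepsilon-48/10^5>1/10^5$, the claim follows.

The right branch is chosen with probability $1/4$, so
\[
    \Pr[C\text{ is satisfied}]\ge\frac q{4k}\cdot\frac14\cdot\frac{2^{-k}\,2^{k/10^5}}{2\lambda}.
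\]
Finally, $\log\lambda=k(\log L)/(49L)$ and $k\ge L\ge L_0$. Therefore, $2^{k/10^5}\ge32k\lambda^2$, and the right-hand side is at least $\lambda\,2^{-k}q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rounding} with $t'=\lfloor t/(2\cdot10^5)\rfloor$ in place of $t$. If $C$ is large enough, then $t'\ge35$, $L=k/t'\ge L_0$, and $\delta\le2^{-2k/t}\le k^{-4}$, as required. Moreover, $\lambda/32\ge(k/t)^{ct}$ for a small absolute constant $c$. We compute a level-$D$ pseudo-distribution of value at least $\OPT/2$, round it, and sum over the clauses. This gives the approximation ratio.

Solving the relaxation, computing the correlation metrics, and rounding take time polynomial in $n$, $m$, and $\binom n{\le D}$. We have $D\le16k\delta n\le16\delta^{3/4}n$, so $\log\binom n{\le D}=O(\delta^{3/4}\log(1/\delta)\,n)$. Since $\delta$ is smaller than a suitable absolute constant, the total time is at most $2^{\sqrt\delta\,n}\poly(n,m)$, and also $2(D+k)\le\sqrt\delta\,n$. The inequality $\sqrt\delta\le2^{-k/t}$ now gives both the running time and the bound on the integrality ratio.
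\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The following bound comes from the argument of Grigoriev, Schoenebeck, and Tulsiani~\cite{Grigoriev,Schoenebeck,Tulsiani}. Up to lower-order factors it is a special case of~\cite{KMOW}. We give a proof because we need the dependence on $k$ and $t$.

\begin{theorem}[Random instances]\label{thm:lower}
Let $2\le t<k$ be integers, and suppose that $d=n/2^{70k/t}\ge2k$. There is a Boolean Max-$k$-CSP instance on $n$ variables whose degree-$d$ sum-of-squares relaxation satisfies every constraint, while no assignment satisfies more than a $4\cdot2^{-k}\sum_{i<t}\binom ki$ fraction of them.
\end{theorem}

\begin{proof}
Let $\tau=t+1$, and let $r$ be minimal with $2^r\ge\sum_{i<t}\binom ki$. Greedily choose $k$ vectors in $\F_2^r$ such that any $t$ of them are linearly independent. They are the columns of a generator matrix of a code $\mathcal C\subseteq\F_2^k$. This code has $|\mathcal C|\le2\sum_{i<t}\binom ki$, and its nonzero dual words have weight at least $\tau$.

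Identify $\{\pm1\}$ with $\F_2$, and draw $m=3\cdot2^kn$ independent constraints. Each one requires a uniform tuple of $k$ distinct variables to lie in a uniform coset of $\mathcal C$. Equivalently, it imposes one parity equation for each dual word. By the Chernoff bound and a union bound, with probability at least $1-(2/e)^n$, no assignment satisfies more than a $2|\mathcal C|/2^k$ fraction of the constraints.

Let $s_0=\tau n\,2^{-60k/\tau}/(14k^2)$. Consider $s\le s_0$ constraints, and let $\xi=14k^2s/(\tau n)\le2^{-60k/\tau}$. Call one of their $ks$ positions \emph{repeated} if its variable occurs at an earlier position. Given the earlier positions, this has probability at most $2ks/n$. With $j=\lceil5\tau s/12\rceil$, the probability that some $s$ constraints have at least $j$ repeated positions is at most
\[
    \binom ms\binom{ks}j\Big(\frac{2ks}n\Big)^j
    \le\Big(\frac{em}s\Big)^s\xi^{5\tau s/12}
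    \le\big(39k^22^k\,\xi^{\tau/12}\big)^s\le4^{-s}.
\]
Here we used $5\tau/12-1\ge\tau/12$. Summing over $s$, we can fix an instance that has the stated optimum and for which none of these events occurs. Among any $s\le s_0$ of its constraints, fewer than $5\tau s/6$ positions hold a variable that occurs more than once. So, adding one nontrivial equation from each of them gives an equation on more than $\tau s/6$ variables.

We have $\tau s_0/18\ge n\,2^{-70k/\tau}\ge d$. Call a set $A$ with $|A|\le d$ \emph{derivable} if it is the support of a sum of equations from at most $s_0$ constraints. By the previous paragraph, such a derivation uses at most $s_0/3$ constraints. It is unique, since two different derivations would add up to a nontrivial one with empty support. Define $\pE\prod_{u\in A}x_u$ to be the sign prescribed by the derivation if $A$ is derivable, and zero otherwise.

If $A$ and $A'$ are derivable and $|A\triangle A'|\le d$, then $A\triangle A'$ is derivable, with the product of the two signs. Hence, derivability of $A\triangle B$ is an equivalence relation on the sets of size at most $d/2$. The moment matrix is block diagonal, with one block of the form $vv^\top$ for each class, so it is positive semidefinite. Finally, $d\ge2k$ implies $s_0\ge1$, so every equation of every constraint is derivable. Each constraint therefore has pseudo-probability $1$.
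\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:main} with $t=k/\ell$ gives a ratio of at least $\ell^{\,ck/\ell}/2^k$. Theorem~\ref{thm:lower} with $t=\lceil70k/\ell\rceil$ applies at a degree $d\ge n/2^\ell\ge2k$. It gives a ratio of at most $4(ek/t)^t/2^k=\ell^{\,O(k/\ell)}/2^k$.
\end{proof}

\end{document}
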